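# Tight Bounds on Dynamic Sketches for Maximum Matching, with Applications to Cuts and Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamic sketch summarizes an $n$-vertex graph with $k$ terminals so that a graph problem can still be solved after arbitrary edges are inserted between the terminals. For maximum matching with constant error, Assadi, Khanna, Li and Tannen gave a sketch of $O(k^2\log n)$ bits and a lower bound of $\Omega(k^2)$ bits. We improve both bounds and close the gap: the optimal size is $\Theta(k^2\log k+\log n)$ bits whenever $n\ge k^{1+\varepsilon}$ for a fixed $\varepsilon>0$. The sketch works for general graphs and is computable in polynomial time. The lower bound holds already for bipartite graphs.

We also obtain tight bounds for directed graphs. Dynamic sketches for $s$-$t$ edge-connectivity have optimal size $\Theta(k^4\log k+\log n)$ when $n\ge k^3$. Sketches that answer each terminal cut with constant probability have optimal size $\Theta(C^2\log C)$, where $C$ is the total terminal capacity and $C^{\varepsilon}\le k\le C$.

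## 1 Introduction

A large graph often changes only within a small region that is known in advance. One would then like to replace the rest of the graph by a short summary that still gives exact answers. Assadi, Khanna, Li and Tannen [3] formalized this task as *dynamic sketching*. Their main theorem says that the maximum matching size has a sketch of $O(k^2)$ machine words, where $k$ is the number of vertices in the changing region. They also proved that $\Omega(k^2)$ bits are necessary.

These bounds differ by the word length $\log n$, which is unbounded in terms of $k$. The sketch is a matrix over a finite field, so the gap raises two questions. Must the field grow with the graph? Could some other representation use only a constant number of bits per pair of terminals? We answer both negatively: the right cost is $\Theta(\log k)$ bits per pair.

### 1.1 The Dynamic Sketching Model

The input is a graph $G(V,E)$ on $n$ vertices and a set $T\subseteq V$ of $k$ terminals. A *query* is a set $Q$ of edges between terminals, and $G^Q$ is the graph $G$ with these edges added.

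**Definition 1** ([3]). A *$k$-dynamic sketching scheme* for a problem consists of a compression algorithm, which maps $(G,T)$ to a bit string, and an extraction algorithm, which receives only this string and a query $Q$. The scheme has *error* $\delta$ if, for every fixed $G$, $T$ and $Q$, extraction returns the answer for $G^Q$ with probability at least $1-\delta$.

We measure size in **bits**. Our lower bounds allow unlimited computation and shared randomness. Our upper bounds use no shared randomness. The graph $G$ may have edges inside $T$; an edge repeated by $Q$ is treated as a parallel edge.

### 1.2 Connection to Existing Work

**Algebraic sketches.** The scheme of [3] evaluates the Tutte matrix at a random point and eliminates the non-terminals. It uses $O(k^2\log(n/\delta))$ bits. Kratsch and Wahlström [12] had earlier compressed terminal cuts using gammoid representations. Choudhary, Kumar and Saggi [6] recently studied updates confined to $\sigma$ prescribed edges. Their bounds for matching and flow, $O(\sigma^2)$ words and $\Omega(\min\{\sigma^2,n^2\})$ bits, also differ by the word length.

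**Sparsifiers.** One could remove the dependence on $n$ by first shrinking the graph. For cuts, this is possible with the polynomial-size sparsifiers of [13]. For matchings in general graphs, Eppstein and Vazirani [7] introduced matching-mimicking networks, and He, Lu, Zhang and Zhang [10] bound their order by $O(k^38^k)$. Sketching a network of that order with the scheme of [3] costs $O(k^3)$ bits.

**Variable reduction.** We instead reduce the number of random variables. Using a Jacobian for this purpose is an idea from polynomial identity testing [1, 5]. The usual Jacobian criterion needs zero or large characteristic, and we replace that assumption by the multilinearity of Pfaffians. We fix the remaining variables one at a time, as in matrix completion [9].

**Induced matchings and communication.** Graphs that decompose into induced matchings are a familiar tool for matching lower bounds [4, 8]. We use the dense construction of Alon, Moitra and Sudakov [2] to embed many copies of the exists-equal problem, whose communication complexity was studied by Sağlam and Tardos [16]. We prove the versions of both ingredients that we need.

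### 1.3 Our Results

**Maximum matching.** We give a scheme of size $O(k^2\log(k/\delta)+\log n)$. Only $O(k^2)$ entries of the Tutte matrix have to be random, so a field of size $O(k^2/\delta)$ suffices however large the graph is. We complement this with a lower bound of $\Omega(k^2\log\min\{k,n/k\}+\log n)$. The hard queries perform polynomially many equality tests at once and report whether any of them succeeds.

**Cut-preserving sketches.** For directed graphs with terminal capacity $C$, we prove a lower bound of $\Omega(C^2\log C)$ bits, even with only $C^\varepsilon$ terminals. The bound in [3] is $\Omega(C/\log C)$; it concerns undirected graphs with fewer terminals and is not subsumed by ours.

**$s$-$t$ edge-connectivity.** The scheme of [3] uses $O(k^4)$ words. We show that the fourth power is necessary in directed graphs, and determine the optimal size up to a constant factor. For this problem and for cuts, the upper bounds can also be derived from [3, 13]; the contribution is the lower bounds.

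**Organization.** Section 2 treats matching, Section 3 cuts, and Section 4 edge-connectivity. Section 5 describes what remains open.

**Notation.** We write $[n]=\{1,\dots,n\}$, and $\nu(G)$ for the maximum matching size. Logarithms are binary. For a matrix $\mathbf A$, the submatrix with rows $S$ and columns $S'$ is $\mathbf A[S,S']$, and $\mathbf A[S]=\mathbf A[S,S]$. A tilde marks a matrix containing variables.

## 2 The Maximum Matching Problem

We prove the following two theorems.

**Theorem 1.** *For $k\ge 2$ and $0<\delta<1$, maximum matching in general graphs has a $k$-dynamic sketching scheme with error $\delta$ and size*
$$O\big(k^2\log(k/\delta)+\log n\big).$$
*Both algorithms run in time polynomial in $n$ and $\log(1/\delta)$.*

**Theorem 2.** *For $k\ge2$ and $n\ge 8k$, every $k$-dynamic sketching scheme for maximum matching with error $1/3$ has size*
$$\Omega\big(k^2\log\min\{k,n/k\}+\log n\big).$$
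*This holds even if $G^Q$ is promised to be bipartite.*

Fix $\varepsilon>0$. Together, the theorems show that the optimal size is $\Theta(k^2\log k+\log n)$ for all $n\ge\max\{8k,k^{1+\varepsilon}\}$ and all $k^{-1/\varepsilon}\le\delta\le1/3$.

**Algebraic formulation.** Give each edge $e=\{i,j\}$, with $i<j$, a variable $x_e$. The *Tutte matrix* $\widetilde{\mathbf M}$ has $x_e$ in position $(i,j)$, $-x_e$ in position $(j,i)$, and zeros elsewhere. Contributions of parallel edges are added. We use three standard facts, over fields of odd characteristic.

**Lemma 2.1** ([14, 15, 18]). *Let $\mathbf A$ be skew-symmetric.*

1. *The rank of $\mathbf A$ is the largest size of a set $S$ with $\operatorname{Pf}\mathbf A[S]\neq0$. Also, $\det\mathbf A[S]=(\operatorname{Pf}\mathbf A[S])^2$.*
2. *Suppose $\mathbf A[W]$ is invertible, and let $K$ be the complement of $W$. The Schur complement $\mathbf R=\mathbf A[K]-\mathbf A[K,W]\mathbf A[W]^{-1}\mathbf A[W,K]$ is skew-symmetric and has rank $\operatorname{rank}\mathbf A-|W|$. For $S\subseteq K$,*
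$$\operatorname{Pf}\mathbf A[S\cup W]=\pm\operatorname{Pf}\mathbf A[W]\cdot\operatorname{Pf}\mathbf R[S].$$
3. *The Pfaffian of $\widetilde{\mathbf M}[S]$ is a signed sum of the monomials of the perfect matchings of $G[S]$. In particular, it is multilinear, and $\operatorname{rank}\widetilde{\mathbf M}=2\nu(G)$.*

We also use the Schwartz–Zippel lemma [17]: a nonzero polynomial of total degree $D$ vanishes at a uniformly random point over $\mathbb F_q$ with probability at most $D/q$.

### 2.1 An $O(k^2\log k)$ Size Upper Bound

Let $q$ be the smallest power of $3$ with $q\ge20k^2/\delta$, and let $\mathbb F=\mathbb F_q$. Ranks of symbolic matrices are taken over the field of rational functions.

**Compression algorithm.**

**Step 1.** Let $W$ be the vertex set of a maximum matching of $G-T$. The columns of $\widetilde{\mathbf M}$ indexed by $W$ are independent. Extend them to a basis, indexed by $W\cup U$, of the columns indexed by $V\setminus T$. Put $K=T\cup U$ and delete all vertices outside $K\cup W$. From now on, $E$ and $\widetilde{\mathbf M}$ refer to the remaining graph.

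**Step 2.** Let $P=\operatorname{Pf}\widetilde{\mathbf M}[W]$, and let $\widetilde{\mathbf R}(x)$ be the Schur complement of $\widetilde{\mathbf M}[W]$ in $\widetilde{\mathbf M}$. Define a matrix with one row for each pair $a<b$ in $K$ and one column for each edge $e$ by
$$\widetilde{\mathbf J}_{ab,e}=P^2\,\frac{\partial\widetilde{\mathbf R}_{ab}}{\partial x_e}.$$
Let $d$ be its rank. Find a $d\times d$ minor $\Delta$ of $\widetilde{\mathbf J}$ and a point $\gamma\in\mathbb F^E$ with $P(\gamma)\Delta(\gamma)\ne0$. Let $B\subseteq E$ be the column set of this minor. If $d=0$, take $\Delta=1$.

**Step 3.** Set $w_e=\gamma_e$ for $e\notin B$. For $e\in B$, choose $w_e\in\mathbb F$ independently and uniformly. Compute $\mathbf R=\widetilde{\mathbf R}(w)$. The algorithm fails if $P(w)=0$.

**Step 4.** Choose an independent uniform element of $\mathbb F$ for each pair of terminals. Store these elements, the numbers $|W|$ and $|U|$, and the matrix $\mathbf R$.

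**Extraction algorithm.** Given $Q$, let $\mathbf Z_Q$ be the Tutte matrix of the graph $(K,Q)$, evaluated at the elements stored in Step 4. Return
$$\tfrac12\big(|W|+\operatorname{rank}(\mathbf R+\mathbf Z_Q)\big).$$

We first justify Steps 1 and 2.

**Claim 2.2.** *We have $|U|\le k$, and the deletion in Step 1 does not change $\nu(G^Q)$ for any query $Q$.*

**Proof.** In the original graph, $\widetilde{\mathbf M}[V\setminus T]$ has rank $|W|$. Adding the $k$ terminal rows raises the rank by at most $k$, so $|U|\le k$.

A query does not affect the columns of non-terminals. Hence, in the Tutte matrix of $G^Q$, each deleted column is a linear combination of the columns in $W\cup U$. By skew-symmetry, the same is true of the deleted rows. Removing these columns and rows preserves the rank. ∎

It follows that $d\le\binom{2k}{2}=2k^2-k$.

**Claim 2.3.** *Steps 1 and 2 can be performed in polynomial time, with failure probability at most $\delta/5$.*

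**Proof.** By Lemma 2.1, $P_{ab}:=P\widetilde{\mathbf R}_{ab}=\pm\operatorname{Pf}\widetilde{\mathbf M}[W\cup\{a,b\}]$ is a multilinear polynomial. Writing $\partial_e$ for $\partial/\partial x_e$, we get
$$\widetilde{\mathbf J}_{ab,e}=P\,\partial_eP_{ab}-P_{ab}\,\partial_eP .$$
This polynomial has total degree at most $n$ and degree at most $2$ in each variable. At any point where $P\ne0$, it can be evaluated in polynomial time. Indeed, for $\mathbf D=\widetilde{\mathbf M}[W]$ we have $P^2=\det\mathbf D$ and $\partial_e(\mathbf D^{-1})=-\mathbf D^{-1}(\partial_e\mathbf D)\mathbf D^{-1}$.

Take an extension field $\mathbb L$ of $\mathbb F$ whose size is at least $20k^2n/\delta$ and at most $q$ times this number. In each of the two steps, evaluate the relevant matrix at a fresh random point over $\mathbb L$ and use Gaussian elimination. Step 1 succeeds if one fixed nonzero minor of degree at most $n$ does not vanish. Step 2 finds a minor $\Delta$ and a point $\gamma\in\mathbb L^E$ with $P(\gamma)\Delta(\gamma)\neq0$, provided one fixed nonzero polynomial of degree at most $(d+1)n$ does not vanish. The total failure probability is at most $(d+2)n/|\mathbb L|\le\delta/5$.

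It remains to move $\gamma$ into $\mathbb F^E$, one coordinate at a time. With all other coordinates fixed, $P\Delta$ is a nonzero univariate polynomial of degree at most $2d+1$. Since $2d+2\le q$, we can try $2d+2$ elements of $\mathbb F$ and find one that keeps it nonzero. ∎

The next lemma shows that fixing the variables outside $B$ loses nothing.

**Lemma 2.4.** *Let $\phi$ be a polynomial in the entries of $\widetilde{\mathbf R}(x)$, with coefficients in a field $\mathbb K\supseteq\mathbb F$. Suppose that $f=P\phi$ is a nonzero multilinear polynomial in $\mathbb K[x]$. Then $f$ remains nonzero after substituting $x_e=\gamma_e$ for all $e\notin B$.*

**Proof.** Put $u_e=x_e-\gamma_e$ for $e\notin B$, and write polynomials in the variables $(u_e)_{e\notin B}$ and $(x_b)_{b\in B}$. The *order* of a polynomial is the smallest total $u$-degree of its monomials; the zero polynomial has infinite order. Orders add under multiplication. Both $P$ and $\Delta$ have order $0$, since they do not vanish at $\gamma$. We must show that $f$ has order $0$.

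Suppose instead that $f$ has order $r\ge1$. Choose a monomial of $f$ of $u$-degree $r$, and a variable $u_e$ dividing it. Since $f$ is multilinear, $\partial_ef$ has order exactly $r-1$. Consequently,
$$P^2\partial_e\phi=P\,\partial_ef-f\,\partial_eP$$
has order exactly $r-1$. For $b\in B$, differentiation by $x_b$ does not lower the order. Thus $P^2\partial_b\phi=P\,\partial_bf-f\,\partial_bP$ has order at least $r$.

The columns indexed by $B$ span the column space of $\widetilde{\mathbf J}$. By Cramer's rule, there are polynomials $\lambda_b$ such that
$$\Delta\,\widetilde{\mathbf J}_{\cdot,e}=\sum_{b\in B}\lambda_b\,\widetilde{\mathbf J}_{\cdot,b}.$$
Since $\phi$ depends on $x$ only through $\widetilde{\mathbf R}$, the chain rule gives
$$\Delta\cdot P^2\partial_e\phi=\sum_{b\in B}\lambda_b\cdot P^2\partial_b\phi .$$
The left side has order $r-1$, while the right side has order at least $r$. This is a contradiction. ∎

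**Proof of Theorem 1.** The sketch contains $O(k^2)$ elements of $\mathbb F$ and two integers bounded by $n$. This gives the size bound. Claim 2.3 gives the time bound.

Fix a query $Q$ and condition on the success of Steps 1 and 2. Let $\widetilde{\mathbf Z}_Q$ be the Tutte matrix of $(K,Q)$ in new variables $z$. For the Tutte matrix of $G^Q$, the Schur complement of the block $W$ is $\widetilde{\mathbf R}+\widetilde{\mathbf Z}_Q$. Its rank is therefore $\rho=2\nu(G^Q)-|W|$.

Choose $S\subseteq K$ of size $\rho$ such that
$$\phi=\operatorname{Pf}\big((\widetilde{\mathbf R}+\widetilde{\mathbf Z}_Q)[S]\big)\neq0 .$$
Up to sign, $f=P\phi$ is a principal Pfaffian of the Tutte matrix of $G^Q$, so it is multilinear. Apply Lemma 2.4 with $\mathbb K=\mathbb F(z)$. After the variables outside $B$ are fixed, the product $P\cdot f$ is a nonzero polynomial in $(x_b)_{b\in B}$ and $z$. Its total degree is at most $2d+k/2\le4k^2$.

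With probability at least $1-4k^2/q\ge1-\delta/5$, this product does not vanish at the values chosen in Steps 3 and 4. In that case $P(w)\ne0$ and $\operatorname{rank}(\mathbf R+\mathbf Z_Q)\ge\rho$. Evaluation cannot increase the rank, so the answer is correct. The total error is at most $2\delta/5$. ∎

### 2.2 An $\Omega(k^2\log k)$ Size Lower Bound

Queries can simulate vertex deletions, as follows.

**Observation 2.5.** *Give each vertex $v$ of a set $T_0$ a new isolated partner $\bar v$, and make $T_0$ and the partners the terminals. For $Z\subseteq T_0$, the query $\{v\bar v:v\in Z\}$ has answer $|Z|+\nu(G-Z)$.*

Indeed, some maximum matching contains all the inserted pendant edges.

We reduce from the following one-way communication problem.

> **Indexed Exists-Equal.**
> **Input:** Alice has strings $X_1,\dots,X_\tau\in[g]^g$. Bob has an index $i\in[\tau]$ and a string $y\in[g]^g$.
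> **Goal:** After one message from Alice, Bob decides whether $X_i$ and $y$ agree in at least one coordinate.

Let $L=\tau g$ be the number of symbols that Alice holds.

**Lemma 2.6.** *For $g\ge8$, every public-coin protocol for this problem with error at most $2/5$ uses $\Omega(L\log g)$ bits.*

**Proof.** Suppose $x,x'\in[g]^g$ differ in $\rho$ coordinates, and let $y$ be uniform. The probability that $y$ agrees with $x$ nowhere is $(1-1/g)^g\ge1/4$. Conditioned on this event, $y$ agrees with $x'$ somewhere with probability at least $1-e^{-\rho/g}\ge\rho/(2g)$. Exchanging $x$ and $x'$ gives a disjoint event. So the answers for $x$ and $x'$ differ with probability at least $\rho/(4g)$.

Averaging over the index, two inputs $X,X'$ of Alice have different answers on at least a fraction
$$\frac{\operatorname{dist}(X,X')}{4L}\tag{1}$$
of Bob's inputs, where $\operatorname{dist}$ is the Hamming distance.

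Reduce the error to $1/32$ by a constant number of repetitions, and let $s$ be the resulting message length. Fix the coins so that the error on uniform inputs is at most $1/32$. Call $X$ *good* if the protocol errs on at most a $1/16$ fraction of Bob's inputs when Alice holds $X$. At least half of all $X$ are good.

Two good inputs with the same message have different answers on at most a $1/8$ fraction of Bob's inputs. By (1), they are within distance $L/2$. A Hamming ball of this radius contains at most $2^Lg^{L/2}$ inputs. Hence $2^s\cdot2^Lg^{L/2}\ge g^L/2$, and
$$s\ge L\left(\tfrac12\log g-1\right)-1\ge\tfrac L6\log g-1 .\qquad∎$$

A matching is *induced* if no other edge of the graph joins two of its endpoints. The next lemma is a bipartite form of the construction in [2, Section 2.2].

**Lemma 2.7.** *Let $N=8^m$ with $m\geq 1$, and let $g\le N^{1/18}$ be a power of two. There is a bipartite graph $H$ with $N$ vertices on each side and at least $N^2/2$ edges, whose edges split into induced matchings of size exactly $g$.*

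**Proof.** Each side is a copy of $[8]^m$. Join two strings if they agree in fewer than $m/4$ coordinates. A random pair agrees in $m/8$ coordinates on average. By Markov's inequality, at least half of the pairs are edges.

Take a maximal linear code in $\mathbb F_2^m$ whose nonzero words have weight at least $m/4$. Every vector is at distance less than $m/4$ from the code. A ball of this radius has at most $2^{5m/6}$ vectors, since the binary entropy of $1/4$ is less than $5/6$. So the code has at least $2^{m/6}=N^{1/18}$ words, and it contains a linear subcode $\mathcal C$ of size $g$.

Let $c\in\mathcal C$ act on a pair $(I,J)$ by exchanging $I_i$ and $J_i$ whenever $c_i=1$. Denote the result by $(I^c,J^c)$. This group action preserves the set of agreeing coordinates, so it permutes the edges.

For $c\ne c'$, the strings $I^c$ and $J^{c'}$ agree wherever $c$ and $c'$ differ. They are therefore nonadjacent. If $(I,J)$ is an edge, then so are $(I^c,J^c)$ and $(I^{c'},J^{c'})$, and it follows that $I^c\ne I^{c'}$ and $J^c\ne J^{c'}$. Thus the orbit of every edge is an induced matching of size $g$. ∎

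**Reduction.** Fix such a graph $H$ and its decomposition, with $g\ge8$. Alice's strings are indexed by triples $(M,i,j)$, where $M$ is a matching in the decomposition and $i,j\in[g]$. The coordinates of such a string are indexed by the edges of $M$. She thus holds a symbol $X(e,i,j)\in[g]$ for each $e\in E(H)$ and $i,j\in[g]$, and
$$L=|E(H)|\,g^2\ge (Ng)^2/2 .$$
She builds a graph $G_X$ as follows.

- For each left vertex $I$ of $H$ and each $i\in[g]$, there are two vertices $a_{I,i}$ and $b_{I,i}$, called *rows*.
- A *column* is a pair $c=(J,j)$, where $J$ is a right vertex of $H$ and $j\in[g]$. It has $g$ *slots* $v_{c,1},\dots,v_{c,g}$ and $g$ *fillers*. Every filler of $c$ is adjacent to every slot of $c$. Two of its fillers are designated *removable*.
- For each edge $e=(I,J)$ of $H$ and all $i,j\in[g]$, put $c=(J,j)$. Join $a_{I,i}$ to $v_{c,X(e,i,j)}$, and join $b_{I,i}$ to $v_{c,i}$.

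She applies Observation 2.5 to the rows and the removable fillers. This gives $8Ng$ terminals and at most $2Ng^2$ other vertices. She sends the sketch of this graph to Bob.

Bob holds $(M,i,j)$ and $y\in[g]^M$. For each $e=(I,J)\in M$, he declares the column $(J,j)$ and the rows $a_{I,i}$ and $b_{I,y_e}$ *active*. Since $M$ is induced, we have the following property.

> $(\ast)$ For $e=(I,J)\in M$ and $c=(J,j)$, each of the rows $a_{I,i}$ and $b_{I,y_e}$ has exactly one neighbor among the slots of active columns. These neighbors are $v_{c,X(e,i,j)}$ and $v_{c,y_e}$, respectively.

Let $Z$ consist of the inactive rows and the removable fillers of the active columns. Note that $|Z|=(2Ng-2g)+2g=2Ng$.

**Lemma 2.8.** *The graph $G_X-Z$ has a perfect matching if and only if $X(e,i,j)\ne y_e$ for every $e\in M$.*

**Proof.** In a perfect matching, the $g$ fillers of an inactive column occupy all of its slots. The active rows must therefore be matched into active columns. By $(\ast)$, the two rows belonging to $e$ can both be matched only if $X(e,i,j)\ne y_e$.

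Conversely, suppose all these inequalities hold. Match the active rows as in $(\ast)$. Each active column then has $g-2$ free slots and $g-2$ fillers, and each inactive column has $g$ of each. Matching these within every column completes a perfect matching. ∎

**Proof of Theorem 2.** Bob asks the query that deletes $Z$. The queried graph is bipartite. By Lemma 2.8, the answer is $2Ng+Ng^2$ exactly when his string agrees with Alice's string nowhere. Lemma 2.6 shows that the sketch has $\Omega((Ng)^2\log g)$ bits.

For sufficiently large $k$, let $g$ be the largest power of two that is at most $\min\{n/k,k^{1/20}\}$. Let $N$ be the largest power of $8$ with $8Ng\le k$. Then
$$g\ge8,\qquad Ng>k/64,\qquad N>k^{19/20}/64\ge g^{18}.$$
The number of non-terminals is at most $2Ng^2\le kg/4\le n-k$. We can therefore pad with isolated vertices to obtain exactly $k$ terminals and $n$ vertices. This gives the bound $\Omega(k^2\log\min\{k,n/k\})$.

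Finally, consider graphs consisting of disjoint edges between non-terminals. Their answers to the empty query take at least $7n/16$ different values. Recovering a uniformly random one with probability $2/3$ requires at least $\log n-2$ bits. This proves the $\Omega(\log n)$ term, which also covers bounded $k$. ∎

## 3 Cut-Preserving Sketches

Let $G$ be a digraph with integer capacities and $k$ terminals. Suppose the arcs incident to terminals have total capacity at most $C$, where $2\le k\le C$. Given disjoint sets $A,B\subseteq T$, a *cut-preserving sketch* must return the capacity of a minimum cut from $A$ to $B$. As in Definition 1, the error is measured for each fixed query. A lower bound in this model also applies to sketches that are correct for all cuts simultaneously.

**Theorem 3.** *There is a cut-preserving sketch with error $\delta$ and size $O(C^2\log(C/\delta))$. For every fixed $0<\varepsilon\le1$ and $k\ge C^\varepsilon$, error $1/3$ requires $\Omega(C^2\log C)$ bits, even if all queries are bipartitions of $T$.*

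### 3.1 An $O(C^2\log C)$ Size Sketch

We use the reduction from flows to matchings employed in [3], which goes back to Hoffman [11].

**Lemma 3.1.** *Let $F$ be a digraph with vertices $s\neq t$ and $m$ unit-capacity arcs, of which $\sigma\ge1$ are marked. There is a sketch of $O(\sigma^2\log(2\sigma/\delta)+\log m)$ bits that, given a set $Z$ of marked arcs, returns the $s$-$t$ edge-connectivity of $F-Z$ with error $\delta$.*

**Proof.** Discard loops. For each arc $e$, create an edge $e^-e^+$. Join $e^+$ to $f^-$ whenever the head of $e$ is the tail of $f$. Attach a pendant vertex to $e^-$ if $e$ leaves $s$, and one to $e^+$ if $e$ enters $t$.

Vertex-disjoint augmenting paths for the matching $\{e^-e^+\}$ correspond to arc-disjoint trails from $s$ to $t$. Hence the maximum matching size is the number of arcs plus the edge-connectivity. Deleting an arc $e$ corresponds to deleting $e^-$ and $e^+$. Apply Observation 2.5 and Theorem 1 with $4\sigma$ terminals. ∎

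To obtain the upper bound in Theorem 3, replace capacities by parallel arcs and add new vertices $s$ and $t$. For each terminal $v$, add as many marked arcs from $s$ to $v$ as the outgoing capacity of $v$. Likewise, add as many marked arcs from $v$ to $t$ as its incoming capacity. Then $\sigma\le2C$.

A query $(A,B)$ retains only the marked arcs from $s$ to $A$ and from $B$ to $t$. Storing the terminal capacities takes $O(k\log C)$ bits. The $\log m$ term pays only for an additive offset in the answer. Since the answer lies in $\{0,\dots,C\}$, it suffices to store that offset modulo $C+1$.

### 3.2 An $\Omega(C^2\log C)$ Size Lower Bound

We turn $G_X$ into a flow network, and use a few terminals to select its active rows and columns. Assume $C$ is sufficiently large, and set
$$h=\lceil3/\varepsilon\rceil,\qquad \ell=\lfloor (k-2)/(2h)\rfloor .$$
Let $g$ be the largest power of two that is at most $k^{1/20}$. Let $N$ be the largest power of $8$ with $8hNg\le C$. Then $g\geq 8$, $N\ge g^{18}$ and $Ng=\Omega(C)$.

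**Construction.** The *core* consists of the rows and slots of $G_X$, together with one vertex for each column. Direct every row–slot edge from the row to the slot. Add an arc from each slot to its column. All these arcs have capacity $1$.

The terminals are $s$, $t$, $h$ groups of $\ell$ *row switches*, and $h$ groups of $\ell$ *column switches*. Any remaining terminals are isolated. Using public coins, each row independently chooses a uniform switch from each row group. Each column does the same with the column groups. Add the following gadgets.

- For each row $r$, add a vertex $r'$. It receives a unit arc from each of the $h$ switches of $r$. It has an arc of capacity $h-1$ to $t$ and a unit arc to $r$.
- For each column $c$, add a vertex $c'$. It has an arc of capacity $2$ to each of the $h$ switches of $c$. It receives an arc of capacity $2(h-1)$ from $s$ and an arc of capacity $2$ from $c$.

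The total terminal capacity is $4(2h-1)Ng\le C$.

Bob determines the active rows and columns as in Section 2.2. He turns *on* exactly the switches that they chose. He puts in $A$ the vertex $s$, the row switches that are on, and the column switches that are off. All other terminals go in $B$. Call a row or column *selected* if all its switches are on.

**Lemma 3.2.** *The minimum cut from $A$ to $B$ equals $\beta+\mu$, where $\beta$ is known to Bob. Here $\mu$ is the maximum flow in the core when each selected row has supply $1$ and each selected column has demand $2$.*

**Proof.** Fix the sides of all core vertices, and minimize over the gadget vertices.

Consider a row $r$ with $j$ switches on. Putting $r'$ on the sink side costs $j$. Putting it on the source side costs $h-1$, plus $1$ if $r$ is on the sink side. If $j<h$, the minimum is the constant $j$. If $j=h$, it is $h-1$ plus the cost of a unit arc from the source to $r$.

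Symmetrically, a column $c$ with $j<h$ switches on contributes $2j$. For $j=h$, it contributes $2(h-1)$ plus the cost of an arc of capacity $2$ from $c$ to the sink. The constants sum to a number $\beta$ independent of $X$. Minimizing the remaining terms over the core gives $\mu$, by max-flow min-cut duality. ∎

**Proof of the lower bound in Theorem 3.** Every active row or column is selected. At most $2g\le\sqrt\ell$ switches in any group are on. So a fixed inactive row or column is selected with probability at most $\ell^{-h/2}=O(C^{-3/2})$. There are at most $C$ rows and columns. With probability $1-o(1)$, exactly the active ones are selected.

In that case, $(\ast)$ shows that $\mu=2g$ if and only if $X(e,i,j)\ne y_e$ for all $e\in M$. A sketch with error $1/3$ thus solves Indexed Exists-Equal with error $1/3+o(1)\le2/5$. By Lemma 2.6, its size is $\Omega((Ng)^2\log g)=\Omega(C^2\log C)$. ∎

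## 4 The $s$-$t$ Edge-Connectivity Problem

Now $G$ is a simple digraph with designated vertices $s$ and $t$, and a query inserts unit arcs between terminals. A query can supply $\Theta(k)$ units of flow to each of $\Theta(k)$ terminals. This lets us simulate the preceding construction with $C=\Theta(k^2)$.

**Theorem 4.** *For $k\geq 2$ and $n\ge k^3$, the optimal size of a $k$-dynamic sketch for directed $s$-$t$ edge-connectivity with error $1/3$ is $\Theta(k^4\log k+\log n)$.*

**Proof.** For the upper bound, add all $k(k-1)$ possible query arcs to $G$, mark them, and apply Lemma 3.1.

For the lower bound, assume $k$ is large. Take the construction of Section 3.2 with $\lfloor k/2\rfloor$ terminals, $C=\lfloor k^2/100\rfloor$ and $\varepsilon=1/3$. The capacity incident to a switch has expectation $2Ng/\ell\le k/50$, and it is a sum of independent terms bounded by $2$. By a Chernoff bound and a union bound, with probability $1-o(1)$ every switch has capacity at most $k'=\lfloor k/4\rfloor$.

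Add terminals $z_1,\dots,z_{k'}$, each receiving an arc of capacity $k$ from $s$. Add terminals $z'_1,\dots,z'_{k'}$, each with an arc of capacity $k$ to $t$. Replace every arc of capacity $p>1$ by $p$ paths of length two. The result is a simple digraph with at most $k$ terminals and $O(k^{2+1/20})\le n$ vertices. Pad it with isolated vertices.

Bob inserts an arc from every $z_i$ to every row switch that is on. He also inserts an arc from every column switch that is on to every $z'_i$. These arcs can carry the full capacity of all switches that are on simultaneously. Switches that are off carry no flow, since they lack either entering or leaving arcs.

The edge-connectivity therefore equals the cut value in Lemma 3.2. Bob again solves Indexed Exists-Equal with error $1/3+o(1)$, so the sketch has $\Omega(C^2\log C)=\Omega(k^4\log k)$ bits.

Finally, graphs consisting of internally disjoint $s$-$t$ paths of length two give $\Omega(n)$ different answers to the empty query. This proves the $\Omega(\log n)$ term and covers bounded $k$. ∎

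## 5 Conclusions

We have determined the size of dynamic sketches for maximum matching up to a constant factor, for constant or polynomially small error and $n\ge k^{1+\varepsilon}$. The same methods give tight bounds for terminal cuts and edge-connectivity in directed graphs. We leave three questions unresolved.

The main one concerns much smaller error, and in particular deterministic sketches. The value $\nu(G^Q)$ is the maximum of $\nu(G-S)+|S|/2$ over the sets $S\subseteq T$ that are perfectly matched by edges of $Q$. Apply Theorem 1 with $\delta=2^{-k-1}$ to the $2^k$ deletion queries of Observation 2.5. Some outcome of the compression is then correct for all of them. This gives a deterministic scheme of size $O(k^3+\log n)$, with no bound on running time. We do not know whether $O(k^2\log k+\log n)$ bits suffice deterministically.

Second, our matching bounds do not meet when $n/k$ is unbounded but $n=k^{1+o(1)}$. It is natural to ask whether $\Theta(k^2\log(n/k))$ is the answer in that range.

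Third, the lower bounds in Theorems 3 and 4 use directed arcs. We have not determined the corresponding bounds for undirected graphs.
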